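\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\vd{\boldsymbol{d}}
\def\va{\boldsymbol{a}}
\def\vb{\boldsymbol{b}}
\def\ve{\boldsymbol{e}}
\def\fc{\mathfrak{c}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wid}{width}

\title{Sharp bounds for pinned distances in sets of positive density in affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Bj\"orklund, Fish and Parkinson on pinned vector distances in sets of positive density in affine buildings, in a stronger and quantitative form. In an irreducible affine building of dimension $n$ and thickness parameter $q$, a set of density $\delta$ realises all but $O((1+\log_q(1/\delta))^n)$ of the dominant vectors of the coroot lattice, including those on walls, and any finite collection of them from a single vertex. Outside type $\tilde A_n$ all the exceptions have length $O(1+\log_q(1/\delta))$. In type $\tilde A_n$ they lie within this distance of two rays. These bounds are optimal up to the implied constants.
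\end{abstract}

\section*{Introduction}

Furstenberg, Katznelson and Weiss~\cite{FKW} showed that every large distance occurs in a planar set of positive upper density. Bourgain~\cite{Bou} proved a pinned version, in which many distances are realised from one point, and a version for simplices. Analogues in $\ZZ^n$ are due to Magyar~\cite{Mag} and to Lyall and Magyar~\cite{LM}.

Bj\"orklund, Fish and Parkinson~\cite{BFP} took up the pinned problem in homogeneous trees and affine buildings. To describe their work, let $\Delta$ be an irreducible affine building of dimension $n$. Let $\Phi$ be its root system, with simple roots $\alpha_i$, fundamental coweights $\omega_i$, coroot lattice $Q$, coweight lattice $P$ and dominant coweights $P^+$, and put $\rho=\omega_1+\cdots+\omega_n$. We assume that the number of chambers on a panel depends only on the type of the panel and lies between $q+1$ and $\bar q+1$, where $2\le q\le\bar q<\infty$. The case $q=\bar q$ is that of \emph{uniform thickness}. No group action is assumed.

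Two elements $x,y$ of the set $V_P$ of special vertices have a vector distance $\vd(x,y)\in P^+$. Let $S_\la(x)=\{y\mid\vd(x,y)=\la\}$, fix a vertex $o$ of type $0$, and write $S_\nu=S_\nu(o)$. The \emph{upper density} of $X\subseteq V_P$ is
$$
d^*(X)=\limsup_{\nu\to\infty}\frac{|X\cap S_\nu|}{|S_\nu|},
$$
where $\nu\to\infty$ means that every $\<\nu,\alpha_i\>$ tends to infinity.

Suppose that $d^*(X)>0$. The main theorem of~\cite{BFP} finds vertices $v_0,\ldots,v_k\in X$ on a common sphere $S_\nu$ with $\vd(v_0,v_j)=\la_j$, and allows each distance to be repeated. It requires that $-1$ belongs to the Weyl group, that the $\la_j$ lie in $2P$ and form an increasing chain, and that all their coordinates exceed a threshold depending on $X$, on $k$ and on the multiplicities. Conjecture~3.11 of~\cite{BFP} asserts that the same holds in every type, with $2P$ replaced by $Q$. Later work on trees and their products~\cite{FJ,BF,FS} concerns other patterns, and we know of no earlier progress on this conjecture.

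In this paper we prove the conjecture, remove the remaining restrictions on the $\la_j$, and find the order of magnitude of the exceptional set. Vertices on a common sphere have the same type, so the distances that can occur between them lie in
$$
\cD=(Q\cap P^+)\setminus\{0\}.
$$
Put $\|\la\|=\max_i|\<\la,\alpha_i\>|$, and define the \emph{width} of $\la\in\cD$ by
$$
\wid(\la)=\begin{cases}
\|\la\|&\text{if $\Phi$ is not of type $A_n$,}\\
\min\big\{\max_{i\ne1}\<\la,\alpha_i\>,\ \max_{i\neq n}\<\la,\alpha_i\>\big\}&\text{if $\Phi$ is of type $A_n$,}
\end{cases}
$$
where an empty maximum is $0$. In type $A_n$ the width measures the distance to the rays through $\omega_1$ and $\omega_n$. In the three theorems below, $C$ is a constant depending only on $\Phi$.

\begin{thm1}\label{thm:1}
Let $X\subseteq V_P$ with $d^*(X)\ge\delta>0$, and let $r\ge1$ and $K\ge C(1+\log_q(r/\delta))$ be integers. There is a set $F\subseteq\cD$ of at most $K^n$ elements, each of width less than $K$, with the following property. For every finite $\Lambda\subseteq\cD\setminus F$ there exist $\nu\in P^+$ and $v_0\in X\cap S_\nu$ such that
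$$
|X\cap S_\nu\cap S_\la(v_0)|\ge r\quad\text{for all $\la\in\Lambda$.}
$$
\end{thm1}

Taking $r=k$ proves the conjecture. Note that $F$ does not depend on the number of distances sought, and that these distances need not be comparable and may lie on walls of the dominant cone. Moreover, if $n\ge2$ then no $\la\in K\rho+P^+$ is exceptional. Thus in higher rank the threshold depends on $X$ only through its density, which is false both in Euclidean space and in trees.

Theorem~\ref{thm:1} follows from a statement about a single sphere. Let $P^{++}=\rho+P^+$, let $\ell(\la)=\sum_{\alpha\in\Phi^+}\<\la,\alpha\>$, and let $\cD_\nu=\{\la\in\cD\mid \ell(\la)<\<\nu,\alpha_i\>\text{ for all $i$}\}$.

\begin{thm1}\label{thm:2}
Let $0<\delta\le1$, and let $r\ge1$ and $K\ge C(1+\log_q(r/\delta))$ be integers. Let $\nu\in P^{++}$ and $X\subseteq S_\nu$. Then for all $x\in X$, with fewer than $\delta|S_\nu|$ exceptions, the set
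$$
F(x)=\{\la\in\cD_\nu\mid |X\cap S_\la(x)|<r\}
$$
has at most $K^n$ elements, each of width less than $K$.
\end{thm1}

Our third theorem shows that these bounds, and the notion of width, are the right ones. We say that $X$ \emph{avoids} $\la$ if $\vd(x,y)\neq\la$ for all $x,y\in X$.

\begin{thm1}\label{thm:3}
For every $\la\in\cD$ we have
$$
\bar q^{\,-C(1+\wid(\la))}\le\sup\{d^*(X)\mid X\subseteq V_P\text{ avoids }\la\}\le q^{\,1-\wid(\la)/C}.
$$
Moreover, for each $m\ge1$ there is a set of upper density at least $\bar q^{\,-Cm}$ which avoids every $\la\in\cD$ with $\|\la\|\le m$.
\end{thm1}

The number of $\la\in\cD$ with $\|\la\|\le m$ has order $m^n$. Hence, for uniform thickness, the bounds in Theorem~\ref{thm:1} are optimal apart from the value of $C$, which we have not tried to optimise. The dependence on $r$ is also optimal, because $|S_\la|\le\bar q^{\,C\|\la\|}$.

The proofs are combinatorial. In~\cite{BFP} a distance is produced by travelling towards $o$ and turning back once, which is why only vectors of the form $\mu-w_0\mu$ appear there (here $w_0$ is the longest element of the Weyl group). We turn up to $|\Phi^+|$ times, each time at a wall of a simple root. Every turn is then governed by one of $n$ tree structures on a sphere, and an entropy count shows that only $O(\log_q(1/\delta))$ walls are unavailable. On the other hand, we show that the turns leading to $\la$ move in a family, of length proportional to $\wid(\la)$, in which no wall stays fixed.

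Several ingredients come from earlier work. We adapt the projections and atoms of~\cite{BFP}. The use of entropy to count the branching levels of a tree goes back to Furstenberg and Weiss~\cite{FW}. Folded galleries and their lifts to buildings were developed by Gaussent and Littelmann~\cite{GL}, and in the language of paths by Kapovich and Millson~\cite{KM}. Folding along a reduced word is modelled on the string parametrisation~\cite{Lit} (see also~\cite{Sch}), and the word we use is Steinberg's~\cite{St}.

Section~\ref{sec:trees} contains the entropy argument, which needs no building theory and already covers the tree case. In Section~\ref{sec:buildings} we prove Theorems~\ref{thm:1} and~\ref{thm:2} and apply them to $p$-adic groups. In Section~\ref{sec:sharp} we prove Theorem~\ref{thm:3}, and we show that the direct analogue of Bourgain's simplex theorem fails for triangles.

\section{Sets of positive density in trees of partitions}\label{sec:trees}

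A \emph{tree of partitions} of a finite set $\Omega$ is a finite sequence of partitions $\cA_1,\cA_1',\cA_2,\cA_2',\ldots$ of $\Omega$, each refining the previous one, such that every member of $\cA_m$ is a union of at least $q$ members of $\cA'_m$ of equal size. We call the members of $\cA_m$ the \emph{atoms} of level $m$, and the members of $\cA_m'$ their \emph{branches}. Two points \emph{split} at level $m$ if they lie in different branches of the same atom of level $m$.

Throughout this section $Y\subseteq\Omega$ and $|Y|\ge\delta|\Omega|>0$. An atom $A$ is \emph{lopsided} if one of its branches contains more than $\frac9{10}|Y\cap A|$ points of $Y$.

\subsection{A single tree}

\begin{lemma}\label{lem:entropy}
Let $L_m$ be the set of points of $Y$ whose atom of level $m$ is lopsided. Then $\sum_m|L_m|\le3|Y|\log_q(1/\delta)$.
\end{lemma}

\begin{proof}
To a partition of $\Omega$ attach the number $\sum_A|Y\cap A|\log(|Y\cap A|/|A|)$, summed over the parts that meet $Y$. This is never positive, and for the trivial partition it is at least $|Y|\log\delta$. Dividing a part $A$ into parts $A_j$ increases it by
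$$
|Y\cap A|\sum_jp_j\log\frac{p_j|A|}{|A_j|},\qquad\text{where }p_j=\frac{|Y\cap A_j|}{|Y\cap A|},
$$
and this is nonnegative by Jensen's inequality. When an atom is divided into its $s\ge q$ branches the increase is $|Y\cap A|(\log s-H(p))$, where $H$ denotes entropy. If the atom is lopsided then
$$
H(p)\le H(\tfrac9{10},\tfrac1{10})+\tfrac1{10}\log s\le\tfrac12\log2+\tfrac1{10}\log s\le\tfrac35\log s.
$$
Adding up the increases gives $\frac25\log q\sum_m|L_m|\le|Y|\log(1/\delta)$.
\end{proof}

Suppose that $\Omega$ is a sphere in a homogeneous tree, partitioned according to ancestors. A point of $Y\setminus L_m$ splits from some other point of $Y$ at level $m$, and the level determines their distance. So an average point of $Y$ misses at most $3\log_q(1/\delta)$ of the possible distances. This is the essence of Theorem~\ref{thm:2} for $n=1$.

\subsection{Several trees}

Now suppose that $\Omega$ carries $n$ trees of partitions. No relation between them is assumed. A \emph{scale} is a choice of one of the trees and one of its levels.

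\begin{prop}\label{prop:chain}
Let $N\ge1$. There exist $z\in Y$ and a set $B$ of at most $3n(1+10nN)^N\log_q(1/\delta)$ scales with the following property. If $k\le N$ and $\theta_1,\ldots,\theta_k$ are scales not in $B$, then there are points $z=z_0,z_1,\ldots,z_k$ of $Y$ such that $z_{j-1}$ and $z_j$ split at $\theta_j$ for each $j$.
\end{prop}

\begin{proof}
For $Z\subseteq Y$, let $Z^+$ be the union of $Z$ and all sets $Y\cap A$, where $A$ is an atom at any scale with $|Z\cap A|\ge|Y\cap A|/(10N)$. In each tree the maximal such atoms are disjoint, so $|Z^+|\le(1+10nN)|Z|$. (This is Doob's weak type inequality.)

For each scale $\theta$, let $Z_\theta^1$ be the set of points of $Y$ whose atom at $\theta$ is lopsided, and let $Z_\theta^{j+1}=(Z_\theta^j)^+$. By Lemma~\ref{lem:entropy} and averaging, there is $z\in Y$ for which $B=\{\theta\mid z\in Z_\theta^N\}$ satisfies the stated bound.

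It suffices to show, by induction on $k\le N$, that the required sequence exists from any starting point $z_0\in Y$ such that $z_0\notin Z^j_{\theta_j}$ for $1\le j\le k$. The case $k=0$ is trivial. Let $A$ be the atom of $z_0$ at $\theta_1$. It is not lopsided, so at least $|Y\cap A|/10$ points of $Y\cap A$ split from $z_0$ at $\theta_1$. For $2\le j\le k$ we have $|Z^{j-1}_{\theta_j}\cap A|<|Y\cap A|/(10N)$, because $z_0\notin Z_{\theta_j}^j$. Hence some $z_1\in Y$ splits from $z_0$ at $\theta_1$ and lies in none of these sets $Z_{\theta_j}^{j-1}$. Now apply the induction hypothesis to $z_1$ and $\theta_2,\ldots,\theta_k$.
\end{proof}

\section{Sets of positive density in affine buildings}\label{sec:buildings}

\subsection{The Coxeter complex and vector distance}

Our notation follows~\cite{BFP}, and we refer to~\cite{AB,Bki,Par} for background. The root system $\Phi$ is reduced and irreducible and spans a Euclidean space $E$. Let $I=\{1,\ldots,n\}$ and $N=|\Phi^+|$. The Weyl group $W_0$ has simple reflections $s_i$, $i\in I$. A positive root \emph{involves} $i$ if its coefficient of $\alpha_i$ is nonzero. We write $\mu\le\la$ if $\la-\mu\in P^+$.

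The \emph{walls} $H_{\alpha,m}=\{p\in E\mid\<p,\alpha\>=m\}$, with $\alpha\in\Phi$ and $m\in\ZZ$, cut $E$ into the Coxeter complex $\Sigma$, with fundamental chamber $\fc_0$. Reflections in walls preserve types. A \emph{chart} is a type preserving isomorphism $\psi$ from $\Sigma$ onto an apartment of $\Delta$. The set $V_P$ is the union of the images of $P$ under all charts, and
$$
\vd(\psi(p),\psi(p'))=(p'-p)^+,
$$
the dominant element of $W_0(p'-p)$. Consecutive chambers of a gallery are required to be distinct. The \emph{hull} of a subset of $E$ is the intersection of the closed half-spaces that contain it and are bounded by walls. We use the following standard facts~\cite[Chapters 3 and 4]{AB}.
\begin{enumerate}
\item[(F1)] Two charts that agree on a set agree on its hull.
\item[(F2)] A gallery in $\Sigma$ is minimal if and only if it crosses no wall twice. The hull of two chambers is the union of the minimal galleries between them.
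\item[(F3)] A gallery in $\Delta$ that has the same type as a minimal gallery in $\Sigma$ is the image of that gallery under a chart.
\end{enumerate}

\subsection{Projections and atoms}

For $\mu\in P^+$ the hull of $\{0,\mu\}$ is the box
$$
[0,\mu]=\{p\in E\mid0\le\<p,\alpha_i\>\le\<\mu,\alpha_i\>\text{ for all }i\in I\}.
$$
If $z\in S_\mu$ then some chart sends $0$ to $o$ and $\mu$ to $z$. By (F1) its restriction $\xi_z$ to $[0,\mu]$ depends only on $z$. For $0\le\mu'\le\mu$, the \emph{projection} of $z$ to $S_{\mu'}$ is $\xi_z(\mu')$.

Fix $\nu\in P^{++}$. Our galleries will leave $[0,\nu]$, so we work on the larger sphere $S_{2\nu}$, and we write $\pi:S_{2\nu}\to S_\nu$ for the projection. Let $i\in I$ and $t\in\ZZ$ with $|t|<\<\nu,\alpha_i\>$. Put
$$
m=\<\nu,\alpha_i\>-t,\qquad H=H_{\alpha_i,m},\qquad\mu=m\omega_i+\sum_{j\ne i}\<2\nu,\alpha_j\>\omega_j.
$$
The chamber $\mu-\fc_0$ has a panel on $H$. Let $e'$ be its reflection in $H$. The \emph{atoms at the scale $(i,t)$} are the fibres of the projection $S_{2\nu}\to S_\mu$, and we divide each atom into \emph{branches} according to the value of $\xi_z(e')$.

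\begin{lemma}\label{lem:atoms}
\begin{enumerate}
\item[(1)] All fibres of $\pi$ have the same size.
\item[(2)] For fixed $i$, the atoms and branches at the scales $(i,t)$, in order of decreasing $t$, form a tree of partitions of $S_{2\nu}$.
\item[(3)] Suppose that $z,z'$ split at $(i,t)$. Let $e\subseteq[0,2\nu]$ be a chamber with a panel on $H$, lying on the side $\<\cdot,\alpha_i\>\ge m$. Then $\xi_z$ and $\xi_{z'}$ agree on this panel, and $\xi_z(e)\ne\xi_{z'}(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), the chamber $e'$ lies in the hull of $\mu-\fc_0$ and any chamber on the other side of $H$. In particular $e'\subseteq[0,\mu+\omega_i]$, so branches are well defined and are unions of atoms of the next level.

The box $[0,2\nu]$ is the hull of $\fc_0$ and $2\nu-\fc_0$. Let $\Gamma$ be a minimal gallery between these chambers. By (F3), the map $z\mapsto\xi_z(\Gamma)$ is a bijection from $S_{2\nu}$ to the set of galleries of the same type as $\Gamma$ whose first chamber contains $o$. The number of ways to complete an initial segment of such a gallery depends only on its length. Choosing $\Gamma$ to pass through $\nu-\fc_0$ proves (1). Choosing it to pass through $\mu-\fc_0$ and then $e'$ shows that an atom has at least $q$ branches, all of one size. This proves (2).

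In (3), the maps $\xi_z$ and $\xi_{z'}$ agree on $[0,\mu]$, which contains both the panel and $\mu-\fc_0$. If they agreed on $e$ then by (F1) they would agree on $e'$, which they do not.
\end{proof}

\subsection{Folded galleries}

From now on a \emph{scale} is any element of $I\times\ZZ$. A \emph{route} for $\la\in\cD$ is a sequence of scales $\theta_1,\ldots,\theta_k$, with $k\le N$, such that the following holds whenever $\la\in\cD_\nu$: each $\theta_j$ is one of the scales of $S_{2\nu}$, and if $z_0,\ldots,z_k\in S_{2\nu}$ are such that $z_{j-1}$ and $z_j$ split at $\theta_j$ for all $j$, then $\vd(\pi(z_0),\pi(z_k))=\la$.

\begin{lemma}\label{lem:fold}
Let $\la\in\cD$ and $k\le N$. Let $i_1,\ldots,i_k\in I$ and $a_1,\ldots,a_k\in\ZZ$. Put
$$
u_j=s_{i_1}\cdots s_{i_j},\qquad\gamma_j=u_{j-1}\alpha_{i_j},\qquad H_j=H_{\gamma_j,a_j},\qquad t_j=a_j+\sum_{l<j}a_l\<\alpha_{i_l}^\vee,\alpha_{i_j}\>.
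$$
Suppose that
\begin{enumerate}
\item[(1)] some minimal gallery from $\fc_0$ to $\la+\fc_0$ crosses $H_1,\ldots,H_k$ in this order, crossing $H_j$ in the direction in which $\<\cdot,\gamma_j\>$ increases, and
\item[(2)] $\sum_ja_j\alpha_{i_j}^\vee=-u_k^{-1}\la$.
\end{enumerate}
Then $(i_k,t_k),\ldots,(i_1,t_1)$ is a route for $\la$.
\end{lemma}

\begin{proof}
Let $\phi_j=s_{H_1}\cdots s_{H_j}$, where $s_H$ is the reflection in $H$. Induction on $j$ gives
\begin{equation}\label{eq:phi}
\phi_j(p)=u_j^{-1}p+\sum_{l\le j}a_l\alpha_{i_l}^\vee,\qquad\text{and hence}\qquad\<\phi_{j-1}(p),\alpha_{i_j}\>-t_j=\<p,\gamma_j\>-a_j.
\end{equation}
In particular $\phi_k(\la)=0$, by (2). Suppose that $\la\in\cD_\nu$, and let $\iota(p)=\nu-p$. This involution permutes the walls, so it is an automorphism of $\Sigma$ and each $\iota\phi_j\iota$ preserves types.

Let $e_0,\ldots,e_L$ be the gallery in (1), so that $L=\ell(\la)$. Let $j(l)$ be the number of the walls $H_1,\ldots,H_k$ that it crosses between $e_0$ and $e_l$, and put $f_l=\iota\phi_{j(l)}(e_l)$. There are two kinds of step.
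\begin{itemize}
\item If $j(l)=j(l-1)$, then $f_{l-1}$ and $f_l$ are distinct and share a panel of the same type as $\iota(e_{l-1}\cap e_l)$.
\item If the step from $e_{l-1}$ to $e_l$ crosses $H_j$, then $f_{l-1}=f_l$. By~\eqref{eq:phi}, the panel of $f_l$ of the same type as $\iota(e_{l-1}\cap e_l)$ lies on the wall $\<\cdot,\alpha_{i_j}\>=\<\nu,\alpha_{i_j}\>-t_j$, and $f_l$ is on the side where $\<\cdot,\alpha_{i_j}\>$ is larger.
\end{itemize}
We have $f_0=\nu-\fc_0$, each step crosses at most one wall, and $L<\<\nu,\alpha_i\>$ for all $i$. Hence every $f_l$ lies in $[0,2\nu]$, and $|t_j|<\<\nu,\alpha_{i_j}\>$ for all $j$.

Now suppose that $z_{j-1}$ and $z_j$ split at $(i_j,t_j)$ for each $j$, and put $c_l=\xi_{z_{j(l)}}(f_l)$. By Lemma~\ref{lem:atoms}(3), applied at the steps of the second kind, $c_0,\ldots,c_L$ is a gallery of the same type as the minimal gallery $\iota(e_0),\ldots,\iota(e_L)$. By (F3) there is a chart $\psi$ with $\psi(\iota(e_l))=c_l$ for all $l$. Both $f_0$ and $f_L$ contain $\nu$, and the vertex $\nu-\la$ of $\iota(e_L)$ has the same type as $\nu$. Comparing the vertices of this type in $c_0$ and in $c_L$ gives $\psi(\nu)=\pi(z_0)$ and $\psi(\nu-\la)=\pi(z_k)$. Thus $\vd(\pi(z_k),\pi(z_0))=\la$. Since splitting is symmetric, the lemma follows.
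\end{proof}

\begin{example}
In type $A_2$ take $\la=m\rho$, the word $s_1s_2s_1$, and $(a_1,a_2,a_3)=(a,m,m-a)$ with $0<a<m/2$. We obtain the route $(1,a),(2,m-a),(1,a)$. Different values of $a$ give disjoint routes, so a set of scales which meets them all has at least $m/2-1$ elements. Proposition~\ref{prop:chain} then shows that a set avoiding $m\rho$ has exponentially small density.
\end{example}

\subsection{Construction of routes}

Write $I=I_1\sqcup I_2$ so that no edge of the Dynkin diagram lies inside either part. For $k\geq1$ let $I_k$ be $I_1$ or $I_2$ according to the parity of $k$, and put
$$
\sigma_k=\prod_{i\in I_k}s_i,\qquad v_k=\sigma_1\cdots\sigma_k,\qquad v_0=1.
$$
Let $h$ be the Coxeter number. It is classical (\cite{St}, \cite[Chapter V, \S6]{Bki}) that $\sigma_1\sigma_2$ has order $h$ and that $\sigma_1\cdots\sigma_h$ is a reduced expression for $w_0$. We call $(k,i)$ a \emph{position in block $k$} if $1\le k\le h$ and $i\in I_k$. As $(k,i)$ runs over the positions, $\beta_{k,i}=v_{k-1}\alpha_i$ runs over $\Phi^+$ without repetition.

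For nonempty $J\subseteq I$, let $\Pi_J$ be the set of positions for which $\beta_{k,i}$ involves an element of $J$. Delete from $v_k$ the letters whose positions are not in $\Pi_J$, call the result $\tilde v_k$, and put $u_J=\tilde v_h$. Then
\begin{equation}\label{eq:delete}
\tilde v_k^{-1}p=v_k^{-1}p\qquad\text{for all $p$ in the span of $\{\omega_j\mid j\in J\}$.}
\end{equation}
This follows by induction on $k$, since a letter deleted from block $k$ fixes $v_{k-1}^{-1}p$ and commutes with the rest of its block. For $\va\in\RR^{\Pi_J}$ define
$$
\wt(\va)=\sum_{(k,i)\in\Pi_J}a_{k,i}\alpha_i^\vee,\qquad t_{k,i}(\va)=a_{k,i}+\sum_{(l,j)\in\Pi_J,\ l<k}a_{l,j}\<\alpha_j^\vee,\alpha_i\>.
$$
For $\la\in P^+$ let $\la_J=\sum_{j\in J}\<\la,\alpha_j\>\omega_j$.

\begin{lemma}\label{lem:box}
Let $\la\in\cD$, and suppose that $\<\la,\alpha_j\>\ge R>0$ for all $j\in J$. There is $\vb\in\RR^{\Pi_J}$, with $\wt(\vb)=-w_0\la_J=-u_J^{-1}\la_J$, which has the following property. If $\va\in\ZZ^{\Pi_J}$ satisfies
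$$
\wt(\va)=-u_J^{-1}\la\qquad\text{and}\qquad\|\va-\vb\|_\infty<\frac R{2h},
$$
then the scales $(i,t_{k,i}(\va))$, $(k,i)\in\Pi_J$, taken in a suitable order, form a route for $\la$.
\end{lemma}

\begin{proof}
Let $\eta_1=\la_{J\cap I_1}$ and $\eta_2=\la_{J\cap I_2}$, so that $\sigma_2\eta_1=\eta_1$ and $\sigma_1\eta_2=\eta_2$. Consider the path
$$
p(\tau)=\frac1h\big(\min\{\tau,h\}\,\eta_1+\max\{\tau-1,0\}\,\eta_2\big),\qquad0\le\tau\le h+1,
$$
which runs from $0$ to $\la_J$. Put $b_{k,i}=\<p(k),\beta_{k,i}\>$, and note that this vanishes outside $\Pi_J$. Block $k$ contributes $(1-\sigma_k)v_{k-1}^{-1}p(k)=(v_{k-1}^{-1}-v_k^{-1})p(k)$ to $\wt(\vb)$. Summation by parts gives
$$
\wt(\vb)=\frac1h\sum_{k=0}^{h-1}v_k^{-1}\eta_1+\frac1h\sum_{k=1}^hv_k^{-1}\eta_2-w_0\la_J.
$$
In the dihedral group of order $2h$, the alternating words $v_0^{-1},\ldots,v_{h-1}^{-1}$ represent the left cosets of $\<\sigma_2\>$, and $v_1^{-1},\ldots,v_h^{-1}$ represent those of $\<\sigma_1\>$. So both sums are fixed by $\sigma_1$ and $\sigma_2$. They are therefore orthogonal to every simple root, and vanish. Together with~\eqref{eq:delete} this gives the formula for $\wt(\vb)$.

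Next we claim that
$$
\<p(k\pm\tfrac12),\beta_{k,i}\>=b_{k,i}\pm\frac1{2h}\<\la_J,\beta_{k,i}\>.
$$
This is clear for $1<k<h$. For $k=1$ it holds because $\beta_{1,i}=\alpha_i$ is orthogonal to $\eta_2$. For $k=h$, the braid relation $\sigma_2v_{h-1}=v_h$ gives $\sigma_2\beta_{h,i}=-\beta_{h,i}$, so $\beta_{h,i}$ is orthogonal to $\eta_1$ and the claim follows again.

For $(k,i)\in\Pi_J$ we have $\<\la_J,\beta_{k,i}\>\ge R$. Writing $\gamma_{k,i}=\tilde v_{k-1}\alpha_i$ and using~\eqref{eq:delete}, we conclude that
\begin{equation}\label{eq:cross}
\<p(k-\tfrac12),\gamma_{k,i}\><a_{k,i}<\<p(k+\tfrac12),\gamma_{k,i}\>.
\end{equation}
Add a small positive multiple of $\rho$ to each of the points $0,p(\frac12),p(\frac32),\ldots,p(h+\frac12),\la$, and join the chambers containing consecutive points by minimal galleries. Each positive root is nondecreasing along this list of points, so no wall is crossed twice. We obtain a minimal gallery from $\fc_0$ to $\la+\fc_0$. By~\eqref{eq:cross} it crosses the walls $H_{\gamma_{k,i},a_{k,i}}$ block by block, each in the increasing direction.

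Order each block as its walls are crossed. The simple roots of a block are orthogonal, so the quantities $\gamma_j$ and $t_j$ of Lemma~\ref{lem:fold} are the $\gamma_{k,i}$ and $t_{k,i}(\va)$, and the product of the word is $u_J$. That lemma completes the proof.
\end{proof}

A nonzero dominant vector has all its coefficients in the basis of simple coroots positive. So the formula for $\wt(\vb)$ shows that \emph{every $i\in I$ occurs in $\Pi_J$}. Call $J$ \emph{rigid} if $\Phi$ has type $A_n$ and $J$ is $\{1\}$ or $\{n\}$. In all other cases the scales in Lemma~\ref{lem:box} can be moved simultaneously.

\begin{lemma}\label{lem:move}
If $J$ is not rigid then there is $\ve\in\ZZ^{\Pi_J}$ with $\wt(\ve)=0$ and $t_{k,i}(\ve)\ne0$ for all $(k,i)\in\Pi_J$.
\end{lemma}

\begin{proof}
We have $n\ge2$. A rational vector space is not a finite union of proper subspaces, so if the conclusion fails then some $t_{k,i}$ vanishes on the kernel of $\wt$. This means that the coefficient of $a_{l,j}$ in $t_{k,i}$ depends only on $j$. For $j=i$ that coefficient is $2$, $1$ or $0$ according as $l<k$, $l=k$ or $l>k$. Hence $i$ occurs only at the position $(k,i)$. Cut the word for $u_J$ at this position, as $u_J=u's_iu''$. Let $i'$ be a neighbour of $i$ in the Dynkin diagram. The coefficient of $a_{l,i'}$ is nonzero for $l<k$ and zero for $l>k$, so $i'$ is absent from $u'$ or from $u''$.

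Let $\eta=\sum_{j\in J}\omega_j$ and $p=u'^{-1}\eta$. By~\eqref{eq:delete} we have $s_ip=u''w_0\eta$. If a positive root $\beta$ involves $j$, then it stays positive under any word that omits $j$. Therefore
$$
\<p,\beta\>\ge0\ \text{ if $j$ is absent from $u'$},\qquad\<s_ip,\beta\>\le0\ \text{ if $j$ is absent from $u''$}.
$$
Let $\Psi$ be the set of positive roots involving both $i$ and $i'$, and let $\beta\in\Psi$. Taking $j=i$ gives $\<p,\beta\>\ge0\ge\<s_ip,\beta\>$. Now take $j=i'$ and the positive root $s_i\beta$. If $i'$ is absent from $u'$ we get $\<s_ip,\beta\>\ge0$, and if it is absent from $u''$ we get $\<p,\beta\>\le0$. So one of the nonzero vectors $p,s_ip\in W_0\eta$ is orthogonal to all of $\Psi$.

The sum of the simple roots in any connected subdiagram containing $i$ and $i'$ belongs to $\Psi$. Hence this vector is a multiple of $\omega_i-\omega_{i'}$, and every root of $\Psi$ has equal coefficients at $i$ and $i'$. One can pass from $\alpha_i+\alpha_{i'}$ to the highest root, through roots, by adding one simple root at a time. Neither $\alpha_i$ nor $\alpha_{i'}$ can be added on the way, so the highest root has coefficient $1$ at two adjacent nodes. By the tables in~\cite{Bki} this happens only in type $A_n$. In that type the vectors $\pm(\omega_i-\omega_{i'})$ lie in $W_0\omega_1\cup W_0\omega_n$. So $\eta$ is a multiple of $\omega_1$ or $\omega_n$, and $J$ is rigid, a contradiction.
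\end{proof}

\begin{prop}\label{prop:routes}
There is $C_1=C_1(\Phi)$ with the following property. Let $B$ be a finite set of scales, let $b=|B|+1$, and let $M(B)$ be the set of $\la\in\cD$ having no route disjoint from $B$. Then $|M(B)|\le(C_1b)^n$, and every element of $M(B)$ has width at most $C_1b$.
\end{prop}

\begin{proof}
Let $\la,J,R,\vb$ be as in Lemma~\ref{lem:box}. We have $-u_J^{-1}\la\in Q$, and every $i$ occurs in $\Pi_J$. So by rounding the entries of $\vb$, and then correcting one entry for each $i$, we find $\va^0\in\ZZ^{\Pi_J}$ with
$$
\wt(\va^0)=-u_J^{-1}\la\qquad\text{and}\qquad\|\va^0-\vb\|_\infty\le C_0(1+\|\la-\la_J\|).
$$
Here $C_0$ is a positive integer depending only on $\Phi$. Fix a vector $\ve$ as in Lemma~\ref{lem:move} for each non-rigid $J$, and enlarge $C_0$ so that always $\|\ve\|_\infty\le C_0$. Put $\kappa=4hNC_0$, and suppose that
\begin{equation}\label{eq:gap}
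R\ge\kappa(b+\|\la-\la_J\|).
\end{equation}
Then $\va^0$ gives a route by Lemma~\ref{lem:box}. If $J$ is not rigid then so does $\va^0+m\ve$, for each integer $0\le m\le N|B|$. At a given position, a given element of $B$ appears for at most one value of $m$. Hence one of these routes is disjoint from $B$.

Let $R_s=(2\kappa)^sb$, and suppose that $\wid(\la)\ge R_{n+1}$. One of the $n+1$ intervals $[R_s,R_{s+1})$, $0\le s\le n$, contains none of the numbers $\<\la,\alpha_j\>$. Take $R=R_{s+1}$ and $J=\{j\mid\<\la,\alpha_j\>\ge R\}$. Then~\eqref{eq:gap} holds, and by the definition of width $J$ is nonempty and not rigid. So $\la\notin M(B)$. This proves the bound on the width. Outside type $A_n$ it also gives $|M(B)|\le R_{n+1}^n$.

In type $A_n$, each $\la\in M(B)$ therefore has the form $R\omega_j+\mu$ with $j\in\{1,n\}$, $\mu\in P^+$, $\<\mu,\alpha_j\>=0$ and $\|\mu\|<R_{n+1}$. There are at most $2R_{n+1}^{n-1}$ pairs $(j,\mu)$. Fix one, say with $j=1$ (the other case is symmetric), and take $J=\{1\}$. If $R\ge2\kappa R_{n+1}$ then~\eqref{eq:gap} holds, so $\va^0$ gives a route.

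Write $W_0\omega_1=\{\varepsilon_1,\ldots,\varepsilon_{n+1}\}$, where $\varepsilon_1=\omega_1$ and $\alpha_i^\vee=\varepsilon_i-\varepsilon_{i+1}$. Apply the letters of $u_J$ to $\omega_1$ one after another, starting with block $1$. By~\eqref{eq:delete}, the root of each letter pairs positively with the vector to which the letter is applied. Only $\alpha_l$ pairs positively with $\varepsilon_l$, so the word is $s_1s_2\cdots s_n$. Thus $\wt$ is bijective, and $\va^0=\wt^{-1}(R\omega_n-u_J^{-1}\mu)$. Since $\omega_n=\sum_i\frac i{n+1}\alpha_i^\vee$, each $t_{k,i}(\va^0)$ is an affine function of $R$ with slope $\frac i{n+1}-\frac{i-1}{n+1}\neq0$. So each element of $B$ lies on this route for at most one value of $R$. It follows that
$$
|M(B)|\le2R_{n+1}^{n-1}(2\kappa R_{n+1}+|B|)\le6\kappa R_{n+1}^n,
$$
and we may take $C_1=6\kappa(2\kappa)^{n+1}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}

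\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $X'$ be the set of exceptional vertices of $X$, and suppose that $|X'|\ge\delta|S_\nu|$. For each $x\in X'$ choose $\Lambda(x)\subseteq F(x)$ consisting either of one element of width at least $K$, or of $K^n+1$ elements. Draw an arrow from $x$ to each $y\in X'$ with $\vd(x,y)\in\Lambda(x)$. There are no loops, and at most $2K^n(r-1)$ arrows leave each vertex. So every subgraph has a vertex of degree at most $4K^n(r-1)$, and the graph can be properly coloured with $4K^nr$ colours. Let $X''$ be a largest colour class.

By Lemma~\ref{lem:atoms}(1), the set $Y=\pi^{-1}(X'')$ has density at least $\delta/(4K^nr)$ in $S_{2\nu}$. Apply Proposition~\ref{prop:chain} to the $n$ trees of partitions of Lemma~\ref{lem:atoms}(2). We obtain a point $z\in Y$ and a set $B$ of scales with $|B|\le C_2\log_q(4K^nr/\delta)$, where $C_2=C_2(\Phi)$.

Let $x=\pi(z)$. If some $\la\in\Lambda(x)$ had a route disjoint from $B$, then following this route inside $Y$ would give $y\in X''$ with $\vd(x,y)=\la$. This is impossible, as $X''$ contains no arrow. Hence $\Lambda(x)\subseteq M(B)$. For either form of $\Lambda(x)$, Proposition~\ref{prop:routes} gives
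$$
K\le C_1(1+|B|)\le C_1+C_1C_2\big(2+n\log_2K+\log_q(r/\delta)\big).
$$
When $C$ is large enough in terms of $\Phi$, this contradicts $K\ge C(1+\log_q(r/\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Choose $\nu_m\to\infty$ in $P^{++}$ with $|X\cap S_{\nu_m}|\ge\frac\delta2|S_{\nu_m}|$. After doubling $C$ we may apply Theorem~\ref{thm:2} to $X\cap S_{\nu_m}$, with $\delta/2$ in place of $\delta$. This gives $x_m\in X\cap S_{\nu_m}$ such that $F(x_m)$ has at most $K^n$ elements, each of width less than $K$.

Since $\cD$ is countable, we may pass to a subsequence along which the indicator functions of the sets $F(x_m)$ converge pointwise, say to that of $F$. Then $F$ has at most $K^n$ elements, each of width less than $K$. If $\Lambda\subseteq\cD\setminus F$ is finite then $\Lambda\subseteq\cD_{\nu_m}\setminus F(x_m)$ for large $m$, and we take $v_0=x_m$.
\end{proof}

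\subsection{More elaborate configurations}

When $n\ge2$, Theorem~\ref{thm:2} can be iterated to produce arbitrary labelled trees.

\begin{cor}\label{cor:trees}
There is $C'=C'(\Phi)$ with the following property. Let $d^*(X)\ge\delta>0$, and let $T$ be a rooted tree with $r$ vertices. Label the edges of $T$ by elements of $\cD$ of width at least $C'(1+\log_q(r/\delta))$. Then the vertices of $T$ can be mapped injectively into some $X\cap S_\nu$ so that the vector distance from each vertex to each of its children is the label of the edge between them.
\end{cor}

\begin{proof}
Choose $\nu\in P^{++}$ so that $\cD_\nu$ contains all the labels and $X_0=X\cap S_\nu$ has density at least $\delta/2$. Let $X_{j+1}$ be obtained from $X_j$ by removing the exceptional vertices of Theorem~\ref{thm:2}, applied with $\delta/(2r)$ in place of $\delta$. Then $X_r\ne\emptyset$. If $C'$ is large, each $x\in X_{j+1}$ satisfies $|X_j\cap S_\la(x)|\ge r$ for every label $\la$. So $T$ can be embedded greedily, with the vertices of depth $j$ placed in $X_{r-j}$.
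\end{proof}

\subsection{Application to $p$-adic Lie groups}

Let $G$ be a simply connected Chevalley group of type $\Phi$ over a non-archimedean local field with valuation ring $\mathfrak o$ and residue field $\mathbb F_q$, and let $G_0=G(\mathfrak o)$. Then $G/G_0$ is the set of type $0$ vertices of an affine building of uniform thickness $q$, and vector distances between such vertices correspond to double cosets of $G_0$. The following strengthens~\cite[Corollary 3.12]{BFP}.

\begin{cor}
Let $X\subseteq G/G_0$ with $d^*(X)\ge\delta>0$. There is a union $D$ of at most $\lceil C(1+\log_q(1/\delta))\rceil^n$ double cosets of $G_0$ such that
$$
X\cap Xg_1G_0\cap\cdots\cap Xg_kG_0\ne\emptyset\qquad\text{for all $k\ge1$ and all $g_1,\ldots,g_k\in G\setminus D$.}
$$
If $\Phi$ is not of type $A_n$ then $D$ lies in a compact subset of $G$ that depends only on $\delta$.
\end{cor}

\begin{proof}
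Take $F$ from Theorem~\ref{thm:1} with $r=1$, and let $D=\{g\mid\vd(gG_0,G_0)\in F\}$. We may discard any $g_j$ lying in $G_0$. The theorem gives $h_0G_0,\ldots,h_kG_0\in X$ with $\vd(h_0G_0,h_jG_0)=\vd(g_jG_0,G_0)$. This says that $h_0\in h_jG_0g_jG_0$ for each $j$.
\end{proof}

\section{Sets of positive density that avoid patterns}\label{sec:sharp}

We give $\Delta$ its CAT(0) metric, in which the distance from $x$ to $y$ is the Euclidean length $|\vd(x,y)|$. The spheres $S_{m\rho}$ and $S_{m'\rho}$ are at distance at least $|m-m'||\rho|$. Hence, to find a set of upper density at least $\delta$ which avoids finitely many given vectors, it suffices to find such a subset of density at least $\delta$ in each large sphere $S_{m\rho}$. One then takes the union over a sparse sequence of $m$.

\subsection{Proof of Theorem~\ref{thm:3}}

In type $A_n$, a distance close to the ray through $\omega_1$ can be detected in a single tree.

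\begin{lemma}\label{lem:typeA}
Suppose that $\Phi$ has type $A_n$. Let $x,y\in S_\nu$ with $\vd(x,y)=R\omega_1+\mu$, where $R\in\ZZ_{\ge0}$ and $\mu\in P^+$. Put $e=\sum_j\<\mu,\alpha_j\>$ and $m=\<\nu,\alpha_1\>$. Let $t\le m$ be the largest integer such that $x$ and $y$ have the same projection to $S_{t\omega_1}$. Then
$$
\frac R{n+1}-e\le m-t\le\frac R{n+1}+2e.
$$
\end{lemma}

\begin{proof}
In this type each $\omega_j$ is a vertex of $\fc_0$. So in an apartment we can join $x$ to $y$ by an edge path $x_0,\ldots,x_{R+e}$ whose first $R$ steps are translations by $\omega_1$. Put $f_l=\vd(o,x_l)$. Each edge $\{x_l,x_{l+1}\}$ is the image of an edge in the dominant cone under some chart $\psi_l$ with $\psi_l(0)=o$, and then $x_l=\psi_l(f_l)$ and $x_{l+1}=\psi_l(f_{l+1})$. Hence each root changes by at most $1$ from $f_l$ to $f_{l+1}$, and for $l<R$ the increment $f_{l+1}-f_l$ lies in $W_0\omega_1=\{\varepsilon_1,\ldots,\varepsilon_{n+1}\}$.

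Let $N_j$ be the number of times that $\varepsilon_j$ occurs among the first $R$ increments. Then $\sum_jN_j\varepsilon_j=f_R-f_{R+e}$, and pairing with roots gives $|N_j-N_{j'}|\le e$. Thus $|N_2-R/(n+1)|\le e$.

Of the vectors $\varepsilon_j$, only $\varepsilon_1$ increases $\<\cdot,\alpha_1\>$ and only $\varepsilon_2$ decreases it. So $\<f_l,\alpha_1\>\ge m-N_2-e$ for all $l$. If $0\le t'\le m-N_2-e$, then $x_l$ and $x_{l+1}$ have the same projection $\psi_l(t'\omega_1)$ to $S_{t'\omega_1}$, for every $l$. Therefore $m-t\le N_2+e$, which gives the upper bound.

For the lower bound, suppose that $0<l<R$ and $f_l=f_{l-1}+\omega_1$. The chart $\psi_{l-1}$ shows that $x_{l-1}$ is a projection of $x_l$, and so $x_{l-1}=\psi_l(f_{l-1})$. Since $x_l$ is the midpoint of $x_{l-1}$ and $x_{l+1}$, it follows that $f_{l+1}=f_l+\omega_1$. Thus, among the first $R$ increments, every $\varepsilon_2$ precedes every $\varepsilon_1$. Some $f_l$ therefore has $\<f_l,\alpha_1\>=m-N_2$. As $f_l$ is dominant, we get $m\ge N_2\ge R/(n+1)-e$.

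This last inequality holds for any choice of root vertex, since a rotation of types gives any vertex type $0$ without changing vector distances. Take as root the common projection of $x$ and $y$ to $S_{t\omega_1}$. Then $\nu$ is replaced by $\nu-t\omega_1$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If $X$ avoids $\la$ and $d^*(X)=\delta>0$, then $\la$ lies in the set $F$ of Theorem~\ref{thm:1} with $r=1$. So $\wid(\la)\le C(1+\log_q(1/\delta))$, which is the upper bound.

A vertex $y$ with $\|\vd(x,y)\|\le m$ is reached by a gallery of length $O(m)$ from a fixed chamber containing $x$. So there is $C_3=C_3(\Phi)$ such that
\begin{equation}\label{eq:ball}
|\{y\in V_P\mid\|\vd(x,y)\|\le m\}|\le\bar q^{\,C_3m}\qquad\text{for all $m\ge1$.}
\end{equation}
Hence a maximal subset of a sphere which avoids all $\la\in\cD$ with $\|\la\|\le m$ has density at least $\bar q^{\,-C_3m}$. This proves the last assertion of the theorem, and the lower bound outside type $A_n$.

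In type $A_n$, a set avoids $\la$ if and only if it avoids $-w_0\la$. So we may assume that $\la=R\omega_1+\mu$ with $\mu\in P^+$ and $\|\mu\|=\wid(\la)$. Let $e\le n\wid(\la)$ be as in Lemma~\ref{lem:typeA}. If $R<(n+1)(e+1)$ then $\|\la\|=O(1+\wid(\la))$, and the previous construction suffices. Otherwise let $m$ be large, and put
$$
t_0=m-\lfloor R/(n+1)\rfloor-2e,\qquad t_1=t_0+3e+1,
$$
so that $0\le t_0<t_1\le m$. By Lemma~\ref{lem:typeA}, two vertices of $S_{m\rho}$ at vector distance $\la$ have equal projections to $S_{t_0\omega_1}$ and different projections to $S_{t_1\omega_1}$.

For each $v\in S_{t_0\omega_1}$, choose among the vertices of $S_{t_1\omega_1}$ projecting to $v$ one whose fibre in $S_{m\rho}$ is largest. The union of the chosen fibres avoids $\la$. By~\eqref{eq:ball} it has density at least $\bar q^{\,-C_3(3e+1)}$. Enlarging $C$ if necessary completes the proof.
\end{proof}

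\subsection{Triangles}

Bourgain's simplex theorem~\cite{Bou} might suggest that a set of positive density in a building of large dimension contains all large dilates of any nondegenerate triangle. This is not so, and in particular the tree in Corollary~\ref{cor:trees} cannot be replaced by an arbitrary realisable configuration.

\begin{prop}
Let $n\ge2$. There are non-collinear points $p_1,p_2,p_3\in Q$ and a set $X$ with $d^*(X)=1$ such that, for infinitely many integers $m$, no $x_1,x_2,x_3\in X$ satisfy $\vd(x_i,x_j)=m(p_j-p_i)^+$ for all $i,j$.
\end{prop}

\begin{proof}
For any point $x$ of $\Delta$ let $g(x)=\<\vd(o,x),\rho\>$. Given a chart $\psi$ and $p\in E$, we claim that there is $w\in W_0$ with
\begin{equation}\label{eq:support}
g(\psi(p'))\ge g(\psi(p))+\<p'-p,w\rho\>\qquad\text{for all $p'\in E$.}
\end{equation}
Retract $\Delta$ onto the image of $\psi$ from a chamber of that apartment containing $\psi(p)$, and let $\psi(p_0)$ be the image of $o$. Then $p-p_0=w\vd(o,\psi(p))$ for some $w\in W_0$. The geodesic from $o$ to $\psi(p')$, parametrised by $[0,1]$, retracts to a polygonal path with velocities in $W_0\vd(o,\psi(p'))$. So $\<p'-p_0,w\rho\>\le g(\psi(p'))$, which is~\eqref{eq:support}. In particular $g$ is $|\rho|$-Lipschitz.

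Choose linearly independent $a,b\in Q$ with $|\<a,w\rho\>|>|b||\rho|$ for all $w\in W_0$, and let $(p_1,p_2,p_3)=(-a,a,b)$. Suppose that $x_1,x_2,x_3$ have the stated distances and lie on one sphere $S_\nu$. Let $y$ be the midpoint of $x_1$ and $x_2$. Applying~\eqref{eq:support} at $y$ gives $g(y)<\<\nu,\rho\>-m|b||\rho|$. By the CAT(0) inequality, $x_3$ is within distance $m|b|$ of $y$. Hence $g(x_3)<\<\nu,\rho\>$, a contradiction.

Finally let $X=\bigcup_{j\ge1}S_{(2j)!\rho}$, and let $m=(2j+1)!$ with $j$ large. A triangle in $X$ with the stated distances is too large to lie in the union of the first $j$ spheres, and too small to join a later sphere to any other. So it would lie on one sphere, which is impossible.
\end{proof}

The same set $X$ shows that $\Lambda$ must be finite in Theorem~\ref{thm:1}, even without the requirement of a common sphere, because each of its vertices misses infinitely many distances in $\cD$.

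\end{document}
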